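\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{SecondTheorem}{Theorem on Imaginary Rays}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ray}{\mathfrak{r}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\ImS}{\mathscr{S}}
\newcommand{\Car}{\mathtt{C}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\umu}{{\underline{\mu}}}
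\newcommand{\un}{{\underline{n}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\CH}{\operatorname{ch}_q}

\begin{document}

\title[Imaginary modules for affine KLR algebras]{Imaginary modules for Khovanov-Lauda-Rouquier algebras of arbitrary affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the imaginary modules of a cuspidal system for KLR algebras of every affine type, twisted or not, for all parameters, all convex preorders and all characteristics. The imaginary modules of one color are governed by a quantum Schur algebra, whose parameter we compute. In the twisted types this parameter can be a root of unity of order $2$ or $3$, so that imaginary tensor spaces fail to be semisimple even in characteristic zero. For an arbitrary symmetrizable Kac-Moody type, the same description holds at every isotropic root. At a root of negative norm we show that the irreducible semicuspidal modules are labeled by words in the cuspidal ones.
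\end{abstract}

\maketitle

\section{Introduction}

Let $R_\al$, $\al\in Q_+$, be the Khovanov-Lauda-Rouquier (KLR) algebras \cite{KL1,KL2,R} attached to a symmetrizable Cartan matrix $\Car$, a field $F$ and a family of polynomials $Q_{ij}(u,v)$. Their irreducible graded modules are absolutely irreducible, and we take $F$ to be algebraically closed.

Fix a convex preorder $\preceq$ on the positive roots. For $\Car$ of untwisted affine type, the Main Theorem of Kleshchev's paper \cite{K1} obtains each irreducible $R_\al$-module as the head of an ordered induction product. The factors are cuspidal modules $L_\rho$, one for each real root $\rho$, and an irreducible {\em imaginary} module over some $R_{n\de}$. That theorem counts the imaginary modules, but does not identify them.

Much has been learned since. Tingley and Webster \cite{TW} extended the decomposition to all symmetrizable types. In affine types they also labeled the imaginary modules by multipartitions, using crystals. Kleshchev and Muth \cite{KM1} showed that in untwisted types, for balanced preorders and the standard polynomials $Q_{ij}$, the imaginary modules are governed by classical Schur algebras. Arbitrary preorders in symmetric types were treated in \cite{McN,KM2}. Recently Murata \cite{M3} settled the untwisted types for all preorders and all $Q_{ij}$; in type $A_l^{(1)}$ this brings in quantum Schur algebras. There is also an analogue of \cite{KM1} for quiver Hecke {\em super}algebras \cite{K2}. To our knowledge, no such description was available for the KLR algebras of twisted type. In this paper we treat all affine types at once, and then pass to arbitrary symmetrizable types.

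Let $\Car$ be of affine type $X_N^{(r)}$, with vertices $I=\{0,\dots,l\}$ and null-root $\de$. The images of the real roots modulo $\de$ form a finite root system, and the images of the roots $\succ\de$ form a positive system in it. Let $\ga_i$, $i\in I':=\{1,\dots,l\}$, be the corresponding simple roots. Put $d_i=r$ if $\ga_i$ is long and $\Car\neq A_{2l}^{(2)}$, and $d_i=1$ otherwise. Define $t_i\in F^\times$, up to inversion, as follows.
\begin{enumerate}
\item[(T1)] In type $A_1^{(1)}$, write $Q_{01}(u,v)$ as a multiple of $(v-\tau u)(v-\tau'u)$, and put $t_1=\tau/\tau'$. In type $A_l^{(1)}$ with $l\geq2$, write $Q_{j,j+1}(u,v)$ as a multiple of $v-\tau_ju$ for $j\in\Z/(l+1)$, and put $t_i=\tau_0\cdots\tau_l$.
\item[(T2)] In all other types, $t_i=1$ if $d_i=r$, and $t_i$ is a root of $1+x+\dots+x^{r-1}$ if $d_i<r$.
\end{enumerate}
Let $H_n(t)$ be the Hecke algebra of $\Si_n$ with parameter $t$. Let $S_t(n,n)$ be the quantum Schur algebra, with irreducible modules $L_t(\la)$ and Weyl modules $W_t(\la)$ for $\la\vdash n$. In Section~\ref{SMin} we attach to each $i\in I'$ a {\em minuscule} imaginary $R_{d_i\de}$-module $L_{\de,i}$. Put
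$$
M_{n,i}:=L_{\de,i}^{\circ n},\qquad \ImS_{n,i}:=R_{nd_i\de}/\Ann(M_{n,i}).
$$

\begin{MainTheorem}
For every affine type, every choice of $F$ and $(Q_{ij})$, and every convex preorder, the following hold.
\begin{enumerate}
\item[{\rm(i)}] $\End_{R_{nd_i\de}}(M_{n,i})\cong H_n(t_i)$.
\item[{\rm(ii)}] $\ImS_{n,i}$ is graded Morita equivalent to $S_{t_i}(n,n)$, placed in degree zero. Let $L_i(\la)$ and $W_i(\la)$ correspond to $L_{t_i}(\la)$ and $W_{t_i}(\la)$.
\item[{\rm(iii)}] The modules $L(\ula):=L_1(\la^{(1)})\circ\dots\circ L_l(\la^{(l)})$, for the multipartitions $\ula$ with $\sum_id_i|\la^{(i)}|=n$, are irreducible and self-dual. Every irreducible imaginary $R_{n\de}$-module is a shift of exactly one of them.
\item[{\rm(iv)}] The graded character of $W(\ula):=W_1(\la^{(1)})\circ\dots\circ W_l(\la^{(l)})$ does not depend on $F$ or on $(Q_{ij})$. Moreover,
$$
[W(\ula):L(\umu)]_q=\prod_{i\in I'}[W_{t_i}(\la^{(i)}):L_{t_i}(\mu^{(i)})],
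$$
where a factor is read as zero if $|\la^{(i)}|\neq|\mu^{(i)}|$.
\end{enumerate}
\end{MainTheorem}

Thus the labels in the classification of irreducible $R_\al$-modules by root partitions are highest weights for quantum Schur algebras. For untwisted types the theorem is contained in \cite{KM1,M3}, and what we add is a uniform proof. The twisted types are new, and they behave differently. Each of them has a color with $d_i<r$, and its parameter $t_i$ has quantum characteristic $r$ over {\em every} field. For instance, if $r=2$ then $L_{\de,i}\circ L_{\de,i}$ is always indecomposable of length three for such a color. In characteristic zero the decomposition numbers in (iv) are known by \cite{VV}.

Now let $\Car$ be any symmetrizable Cartan matrix, with Kac-Moody algebra $\g$. The decomposition of \cite{TW} has one {\em semicuspidal} factor for each ray spanned by a positive root. Real rays are understood, and our second result deals with the others.

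\begin{SecondTheorem}
Let $\al\in Q_+$ be the indivisible vector on a ray $\ray$ spanned by an imaginary root.
\begin{enumerate}
\item[{\rm(i)}] Let $(\al,\al)=0$. Then the semicuspidal modules on $\ray$ form a monoidal category equivalent to the category of imaginary modules for an affine subdiagram. So they are described by the Main Theorem.
\item[{\rm(ii)}] Let $(\al,\al)<0$. If $L_1,\dots,L_k$ are irreducible cuspidal modules on $\ray$, then $L_1\circ\dots\circ L_k$ has irreducible head. This gives a bijection between the finite sequences of irreducible cuspidal modules and the irreducible semicuspidal modules on $\ray$. The number $c_n$ of irreducible cuspidal $R_{n\al}$-modules is given by
$$
1-\sum_{n\geq1}c_nx^n=\prod_{n\geq1}(1-x^n)^{\dim\g_{n\al}}.
$$
\end{enumerate}
\end{SecondTheorem}

In case (ii) we count the cuspidal modules but do not construct them. We also do not extend to twisted types the result of \cite{M3} that $\CH W(\ula)$ lies in the dual canonical basis.

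The proofs in \cite{KM1,M3} rest on explicit computations with endomorphisms of $M_{n,i}$. We use instead an ungraded module on which the generators $y_k$ act invertibly, and whose degeneration contains $L_{\de,i}$ exactly once. Such a module is built in Section~\ref{SMin}. In Section~\ref{SHecke}, the intertwiners of Kang, Kashiwara and Kim \cite{KKK} turn it into a representation of Hecke algebra type. The Hecke relations then come for free, and $t_i$ is read off from the zeros of a single rational function. The graph of eigenvalues used to locate these zeros is Webster's unfurled graph \cite{W}. Defining minuscule modules by rank two subsystems follows \cite{McN,M1}. The passage to Schur algebras in Section~\ref{SSchur} adapts the Gelfand-Graev method of \cite{BDK,KM1}, and the reduction to one color is modeled on \cite[\S5.3]{K1}. Imaginary rays in general are treated in Section~\ref{SBeyond}.

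\section{Preliminaries}\label{SPrel}

In this section $\Car=(c_{ij})_{i,j\in I}$ is any symmetrizable Cartan matrix, and $p\geq0$ is the characteristic of $F$.

\subsection{KLR algebras}
We write $Q$ for the root lattice, $\Phi_+$ for the set of positive roots and $\n_+$ for the positive part of $\g$. The invariant form is chosen so that $b_i:=(\al_i,\al_i)/2\in\Z_{>0}$. Let $Q_{ii}=0$. For $i\neq j$, let $Q_{ij}(u,v)=Q_{ji}(v,u)$ be homogeneous of degree $-2(\al_i,\al_j)$, where $\deg u=2b_i$ and $\deg v=2b_j$, and let $u^{-c_{ij}}$ occur in it with non-zero coefficient. The algebra $R_\al$ has generators $1_{\bi},y_k,\psi_k$, with the relations and grading of \cite[\S2.3]{K1}. It is bounded below in degree. It is finite over its center, which consists of the polynomials in the $y_k$ that are symmetric in each color.

Modules are graded and finite dimensional unless we say otherwise, and an {\em ungraded} module is still finite dimensional. An $R_\al$-module has {\em weight} $\al$. Irreducible modules are normalized to be self-dual, and heads and composition factors are taken up to shift. We write $[V:L]_q$ for the graded multiplicity and $[V:L]$ for its value at $q=1$. We use the following facts from \cite{KL1,KL2,LV}.

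The induction product $\circ$ is exact and left adjoint to $\Res$. The right adjoint of $\Res$ sends $A\boxtimes A'$ to a shift of $A'\circ A$. The dual of $A\circ A'$ is the product of the duals in the opposite order, shifted by $(\wt A,\wt A')$. A restriction of an induction product has a Mackey filtration, whose factors we call {\em layers}. The graded characters of the irreducible modules form a basis of the dual $\mathbf f^*$ of Lusztig's algebra. At $q=1$ they form a basis of the graded dual of $U(\n_+)$, for the pairing $\langle V,e_{i_1}\cdots e_{i_h}\rangle=\dim1_{\bi}V$. In particular, $[A\circ A':L]=[A'\circ A:L]$ for all $L$.

If $V$ has weight $\al$ and $\Res_{\be,\al-\be}V\neq0$, we call $\be$ a {\em prefix} and $\al-\be$ a {\em suffix} of $V$. They are {\em proper} if $\be\neq0,\al$. Let $\theta$ be a real linear form on $Q$ with $\theta(\al)=0$. We say that $V$, graded or not, is {\em $\theta$-semistable} if $\theta\leq0$ on its prefixes, and {\em $\theta$-stable} if $\theta<0$ on its proper prefixes.

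\begin{Lemma}\label{LMackey}
Let $V_1,\dots,V_k$ be $\theta$-stable modules of non-zero weights. Then $V_1\circ\dots\circ V_k$ is $\theta$-semistable. If $\theta(\be_1)=\dots=\theta(\be_h)=0$, the non-zero layers of $\Res_{\be_1,\dots,\be_h}(V_1\circ\dots\circ V_k)$ correspond to the ways of distributing the factors into $h$ groups of weights $\be_1,\dots,\be_h$. Such a layer is the outer tensor product of the induction products of the groups. It is shifted by $-\sum(\wt V_a,\wt V_b)$, summed over the pairs whose order has been reversed.
\end{Lemma}
\begin{proof}
A prefix of the product is a sum of prefixes of the factors. If $\theta$ vanishes on the sum, it vanishes on each term, so no term is proper.
\end{proof}

\subsection{Convex preorders and semicuspidal modules}
A {\em convex preorder} is a total preorder on $\Phi_+$ whose classes are the sets of proportional roots, and which has the following property. For each $\be\in\Phi_+$ and each $N$, there is a linear form $\theta$ with $\theta(\be)=0$ which is positive on the roots $\succ\be$ and negative on the roots $\prec\be$, among the positive roots of height at most $N$. We call $\theta$ {\em adapted to $\be$ up to height $N$}. By \cite[\S1.2]{TW} and \cite[Lemma 3.1]{K1}, this covers the preorders used in those papers.

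The {\em ray} of $\be$ is $\ray=Q_+\cap\RR\be$. A module with weight in $\ray$ is {\em semicuspidal} if its prefixes are sums of roots $\preceq\be$ and its suffixes are sums of roots $\succeq\be$. It is {\em cuspidal} if moreover its weight is non-zero and no proper prefix lies in $\ray$.

\begin{Theorem}[{\cite[\S2]{TW}, see also \cite{KKOP1,M1}}]\label{TTW}
\ 
\begin{enumerate}
\item[{\rm(i)}] Let $L_1,\dots,L_k$ be irreducible semicuspidal modules whose weights are non-zero and lie on strictly decreasing rays. Then $L_1\circ\dots\circ L_k$ has irreducible head. Every irreducible module arises from exactly one such sequence.
\item[{\rm(ii)}] The number of irreducible semicuspidal modules of weight $\al\in\ray$ is $\dim U(\bigoplus_{\ga\in\ray\setminus\{0\}}\g_\ga)_\al$.
\item[{\rm(iii)}] For a real root $\rho$ there is a unique irreducible cuspidal $R_\rho$-module $L_\rho$. The only irreducible semicuspidal $R_{n\rho}$-module is $L_\rho^{\circ n}$.
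\end{enumerate}
\end{Theorem}

Let $\theta$ be adapted to $\be$ up to height $\height(\al)$. For modules of weight $\al\in\ray$ we then have
\begin{equation}\label{ESemi}
\text{semicuspidal}\iff\theta\text{-semistable},\qquad\text{cuspidal}\iff\theta\text{-stable}.
\end{equation}
Indeed, if an irreducible module is not semicuspidal, then in (i) the weight of $L_1$ is a prefix on which $\theta>0$. The rest follows from the definitions.

\subsection{Reflection functors}
Let $\mathcal A_j$ (resp. $\mathcal B_j$) be the category of finitely generated graded modules having no word which begins (resp. ends) with $j$.

\begin{Theorem}[{\cite{M2}, see also \cite{KKOP3}}]\label{TRefl}
There is an equivalence of graded monoidal categories $S_j:\mathcal A_j\to\mathcal B_j$. It sends weight $\al$ to weight $s_j\al$, and induces Lusztig's braid symmetry on Grothendieck groups.
\end{Theorem}

\begin{Lemma}\label{LRefl}
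If $\theta(\al_j)\neq0$, then $S_j$ or $S_j^{-1}$ restricts to an equivalence between the $\theta$-semistable and the $\theta s_j$-semistable finitely generated modules.
\end{Lemma}
\begin{proof}
Put $\theta'=\theta s_j$. By symmetry we may assume that $\theta(\al_j)>0>\theta'(\al_j)$. Then $\theta$-semistable modules lie in $\mathcal A_j$, and $\theta'$-semistable modules lie in $\mathcal B_j$. It is enough to compare irreducible modules.

Let $L\in\mathcal A_j$ be irreducible and not $\theta$-semistable. Choose a prefix $\be$ with $\theta(\be)$ maximal, and an irreducible submodule $A\boxtimes A'$ of the corresponding restriction. Clearly $A\in\mathcal A_j$. Also $A'\in\mathcal A_j$, since otherwise $\be+\al_j$ would be a prefix. So $S_jL$ is a quotient of $S_jA\circ S_jA'$. It therefore has the prefix $s_j\be$, and $\theta'(s_j\be)>0$. The converse is symmetric.
\end{proof}

\subsection{Lifts}
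For an irreducible $R_\al$-module $L$, fix a primitive idempotent $e_L$ of degree zero such that $e_LL\neq0$ and $e_L\in1_{\bi}R_\al1_{\bi}$ for some word $\bi$. Then $\dim e_LV=[V:L]$ for graded $V$. A {\em lift} of $L$ is an irreducible ungraded $R_\al$-module $V$ such that $\dim e_LV=1$ and some $y_k$ is not nilpotent on $V$.

For $c\in F^\times$, let $V_c$ be the twist of $V$ by the automorphism $x\mapsto c^{\deg x}x$. Make $V[z^{\pm1}]$ into a graded module, with $\deg z=1$, by $x\cdot vz^m=(xv)z^{m+\deg x}$. Take $0\neq v\in e_LV$ and put $\hat V:=R_\al[z]v\subset V[z^{\pm1}]$. As $R_\al$ is bounded below, $\hat V$ is a free $F[z]$-module of rank $\dim V$. We have $\hat V/(z-c)\hat V\cong V_c$ for $c\neq0$. The graded module $V_0:=\hat V/z\hat V$ is generated by $v$, so it has $L$ as a quotient. For an idempotent $e$ of degree zero, $\dim eV_c$ does not depend on $c\in F$. In particular, all $V_c$ have the same words.

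The next lemma is a weak form of the existence of affinizations \cite[Theorem 3.26]{KKOP2}, \cite{M1}.

\begin{Lemma}\label{LRealLift}
For a real root $\rho$, the module $L_\rho$ has a lift $V$ with $V_0\cong L_\rho$. The graded character of $L_\rho$ does not depend on $F$ or $(Q_{ij})$.
\end{Lemma}
\begin{proof}
Move $\rho$ to a simple root by simple reflections which lower the height. Take $\theta$ adapted to $\rho$ up to a height so large that Lemma~\ref{LRefl} applies at each step. Then the finitely generated $\theta$-semistable $R_\rho$-modules form a category equivalent to that of the graded modules over a polynomial ring in one variable. The second claim now follows from Theorem~\ref{TRefl}.

The polynomial ring itself corresponds to a finitely generated module $\Delta$ with an injective endomorphism $z$ of positive degree and cokernel $L_\rho$. Put $V:=\Delta/(z-1)\Delta$. It has the same words and dimension as $L_\rho$. An irreducible submodule of $V$ degenerates as above to a semicuspidal graded module, so its dimension is at least $\dim L_\rho$. Hence $V$ is irreducible. If all $y_k$ were nilpotent on $V$, they would be nilpotent on $\Delta$, and $\Delta$ would be finite dimensional.
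\end{proof}

\begin{Lemma}\label{LGlue}
Let $V,V'$ be lifts of $L,L'$, of weights $\be,\be'$, and let $L''$ be an irreducible quotient of $L\circ L'$. Assume that:
\begin{enumerate}
\item[{\rm(a)}] the only expression of $\be'$ as a prefix of $V$ plus a prefix of $V'$ is $0+\be'$;
\item[{\rm(b)}] $\be'$ is not a prefix of $L''$;
\item[{\rm(c)}] $[V_0\circ V_0':L'']=1$.
\end{enumerate}
Then $L''$ has a lift which is a subquotient of some $V_c\circ V'_{c'}$, and which does not have the prefix $\be'$.
\end{Lemma}
\begin{proof}
By (a), $\Res_{\be',\be}(\hat V\circ\hat V')$ consists of the single layer $\hat V'\boxtimes\hat V$. Adjunction gives a homogeneous $F[z,z']$-linear map $\pi:\hat V'\circ\hat V\to\hat V\circ\hat V'$, whose cokernel does not have the prefix $\be'$. Put $e=e_{L''}$. By (c), the $e$-parts of the source and the target are free of rank one. So $\pi$ acts on them as a homogeneous polynomial $f(z,z')$.

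The module $V_0\circ V_0'$ surjects onto $L''$, and by (b) this surjection kills the image of $\pi$. Hence $f(0,0)=0$, and therefore $f(c,c')=0$ for some $(c,c')\neq(0,0)$. The cokernel of $\pi$ at this point has a composition factor $V''$ with $\dim eV''=1$. Its central character is that of $V_c\circ V'_{c'}$, so some $y_k$ is not nilpotent on it.
\end{proof}

\section{Minuscule modules}\label{SMin}

In Sections~\ref{SMin}--\ref{SSchur}, $\Car$ is of affine type $X_N^{(r)}$ and $\min_jb_j=1$. An {\em imaginary} module is a semicuspidal module on the ray of $\de$. Call a linear form $\theta$ {\em regular} if $\theta(\de)=0$ and $\theta(\ga_i)>0$ for all $i\in I'$. Regular forms are adapted to $\de$ up to any height, so (\ref{ESemi}) applies to them.

\subsection{Subsystems of rank two}
Define $\theta_i$ by $\theta_i(\de)=\theta_i(\ga_i)=0$ and $\theta_i(\ga_j)=1$ for $j\neq i$. We use the following consequences of \cite[Proposition 6.3, Corollaries 7.4 and 8.3]{Kac}. The real roots killed by $\theta_i$ form a system of type $A_1^{(1)}$ or $A_2^{(2)}$. The second case occurs for one $i$ in type $A_{2l}^{(2)}$, and nowhere else. The simple roots $\be_i^-\prec\de\prec\be_i^+$ of this system satisfy
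$$
a_i^-\be_i^-+a_i^+\be_i^+=d_i\de.
$$
Here $(a_i^-,a_i^+)=(1,1)$ in the first case, and $(a_i^-,a_i^+)=(2,1)$ or $(1,2)$ in the second. Finally,
\begin{equation}\label{EMult}
\dim\g_{n\de}=\#\{i\in I': d_i\text{ divides }n\}.
\end{equation}
We omit the index $i$ when it is fixed, and write $L^\pm:=L_{\be^\pm}$.

\begin{Lemma}\label{LStable}
The modules $L^\pm$ are $\theta_i$-stable.
\end{Lemma}
\begin{proof}
A proper prefix of $L^-$ is a sum of roots $\prec\de$ of height less than $\height(\be^-)$. Such roots have $\theta_i\leq0$. They do not belong to the subsystem, so in fact $\theta_i<0$. For $L^+$ argue with suffixes.
\end{proof}

For $m\geq0$, put
$$
B_m:=(L^-)^{\circ ma^-}\boxtimes(L^+)^{\circ ma^+},\qquad Y_m:=(L^-)^{\circ ma^-}\circ(L^+)^{\circ ma^+}.
$$
The module $B_m$ is irreducible, and $\Res_{ma^-\be^-,ma^+\be^+}Y_m=B_m$ by Lemma~\ref{LMackey}. By adjunction, $Y_m$ has an irreducible head $D_m=D_{m,i}$, and $[Y_m:D_m]=1$. Moreover, $D_m$ is the only irreducible module whose restriction has $B_m$ as a submodule. The {\em minuscule module of color $i$} is
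$$
L_{\de,i}:=D_{1,i}.
$$

\subsection{Lifting minuscule modules}

\begin{Proposition}\label{PLift}
The module $L_{\de,i}$ is cuspidal. It has a lift which is $\theta$-stable for some regular $\theta$.
\end{Proposition}
\begin{proof}
Restriction commutes with duality. So, in the restrictions of a shifted irreducible module, all graded multiplicities are symmetric about one common degree. Let $V^\pm$ be the lifts of $L^\pm$ from Lemma~\ref{LRealLift}.

As above, $L^-\circ L^+$ has an irreducible head $L'$, which occurs in it once. The module $L^-\boxtimes L^+$ occurs in $\Res L'$ in degree $0$ only. On the other hand, $\Res_{\be^+,\be^-}(L^-\circ L^+)$ is $L^+\boxtimes L^-$ in degree $-(\be^-,\be^+)>0$. Hence $\be^+$ is not a prefix of $L'$. Lemma~\ref{LGlue} gives a lift $V'$ of $L'$. It is $\theta_i$-semistable, and its only possible proper prefix killed by $\theta_i$ is $\be^-$. If $(a^-,a^+)=(1,1)$, put $V:=V'$.

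Let $(a^-,a^+)=(2,1)$ and $k=(\be^-,\be^-)$, so that $(\be^-,\be^+)=-2k$. The head $L_{\de,i}$ of $Y_1$ contains $L^-\boxtimes L^-\boxtimes L^+$ with multiplicity $1+q^{-k}$. The module $L^-\boxtimes L^+\boxtimes L^-$ occurs in $\Res Y_1$ only in degrees $k$ and $2k$, so it does not occur in $\Res L_{\de,i}$. Now $\Res_{\be^-+\be^+,\be^-}Y_1$ has two layers, both shifts of $(L^-\circ L^+)\boxtimes L^-$. So each of its non-zero quotients has the composition factor $L'\boxtimes L^-$. It follows that $\be^-+\be^+$ is not a prefix of $L_{\de,i}$.

We apply Lemma~\ref{LGlue} to $V^-$, $V'$ and the quotient $L_{\de,i}$ of $L^-\circ L'$. Condition (a) holds because $\be^+$ is not a prefix of $V'$. Condition (c) holds because $[L^-\circ V_0':L_{\de,i}]\leq[Y_1:L_{\de,i}]=1$. We get a $\theta_i$-semistable lift $V$, whose proper prefixes killed by $\theta_i$ are among $\be^-$ and $2\be^-$.

The case $(1,2)$ is symmetric. There $\be^+$ is not a prefix of $L_{\de,i}$, we apply Lemma~\ref{LGlue} to $V'$ and $V^+$, and the remaining prefixes are $\be^-$ and $\be^-+\be^+$.

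In all cases, the proper prefixes of $V$ killed by $\theta_i$ are negative multiples of $\ga_i$ modulo $\de$. So $V$ is $\theta$-stable for regular $\theta$ close to $\theta_i$. The same then holds for $V_0$ and for its quotient $L_{\de,i}$.
\end{proof}

\subsection{Separation of colors}
Let $\eps_m=\eps_{m,i}$ be a primitive idempotent of degree zero in $R_{ma^-\be^-}\otimes R_{ma^+\be^+}$ which does not kill $B_m$. For an imaginary module $A$, put $f_i(A):=\dim\eps_{m,i}A$ if $\wt A=md_i\de$, and $f_i(A):=0$ if $\wt A\notin\Z d_i\de$.

\begin{Lemma}\label{LMultiplicative}
Let $A,A'$ be imaginary modules.
\begin{enumerate}
\item[{\rm(i)}] If $\wt A=md_i\de$, then all composition factors of $\Res_{ma^-\be^-,ma^+\be^+}A$ are $B_m$. In particular, $f_i(A)=[A:D_{m,i}]$.
\item[{\rm(ii)}] $f_i(A\circ A')=f_i(A)f_i(A')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that a sum of roots $\preceq\de$ is a multiple of $\be^-$. Then $\theta_i$ kills every summand, so the summands lie in the cone spanned by $\be^\pm$. Hence they all equal $\be^-$. The same holds for roots $\succeq\de$ and $\be^+$.

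(i) Let $E\boxtimes E'$ be a composition factor. Prefixes of $E$ are prefixes of $A$. So the rays attached to $E$ by Theorem~\ref{TTW}(i) are all $\preceq\de$. By the above, $E$ is semicuspidal on the ray of $\be^-$. Similarly $E'$ is semicuspidal on the ray of $\be^+$, and Theorem~\ref{TTW}(iii) applies.

(ii) Consider a non-zero layer of $\Res_{ma^-\be^-,ma^+\be^+}(A\circ A')$. By the first paragraph, it cuts each of $A,A'$ into a multiple of $\be^-$ followed by a multiple of $\be^+$. So both weights lie in $\Z d_i\de$, and the layer is unique. Now use (i) and the fact that $B_m\circ B_{m'}$ is a shift of $B_{m+m'}$.
\end{proof}

Let $\n_>$, $\n_0$ and $\n_<$ be the sums of the positive root spaces on which a regular form is positive, zero and negative. By the PBW theorem, $U(\n_+)$ is the sum of $U(\n_0)$ and $\n_>U(\n_+)+U(\n_+)\n_<$. Characters of imaginary modules vanish on the latter space. So Theorem~\ref{TTW}(ii) gives:
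\begin{equation}\label{EDual}
\text{the irreducible imaginary characters form a basis of $U(\n_0)^*$.}
\end{equation}

\begin{Lemma}\label{LColors}
We have $f_j(L_{\de,i})=\de_{ij}$ for $i,j\in I'$.
\end{Lemma}
\begin{proof}
We may assume that $i\neq j$ and $d_i=md_j$, and we must show that $L_{\de,i}\not\cong D_{m,j}$.

Let $m>1$. Then $f_i(L_{\de,j})=0$, so $f_i(M_{m,j})=0$, while $f_j(M_{m,j})=1$. So $D_{m,j}$ is a composition factor of $M_{m,j}$, and $L_{\de,i}$ is not.

Let $m=1$. Take $0\neq x^\pm\in\g_{\be_i^\pm}$. Let $h_i$ be $[x^-,x^+]$, $[x^-,[x^-,x^+]]$ or $[[x^-,x^+],x^+]$, whichever has weight $d_i\de$. It is non-zero by $\mathfrak{sl}_2$-theory. In its expansion, each monomial other than $(x^-)^{a^-}(x^+)^{a^+}$ has an initial segment on which regular forms are positive. So $\langle A,h_i\rangle=0$ for every irreducible imaginary $A\not\cong L_{\de,i}$. If $L_{\de,i}\cong L_{\de,j}$, then (\ref{EDual}) forces $h_i$ and $h_j$ to be proportional.

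To rule this out, use the realization of $\g$ by (twisted) loops in a simple Lie algebra $\dot\g$ \cite[\S\S7.4, 8.3]{Kac}. Our positive system lifts to one for $\dot\g$, whose simple roots restrict to the $\ga_k$. The coefficient of the loop $h_k$ lies in the span of the coroots of the simple roots restricting to $\ga_k$. These spans are independent for different $k$.
\end{proof}

\section{Imaginary Schur-Weyl duality}\label{SHecke}

Fix $i\in I'$. Put $L=L_{\de,i}$, $M_n=M_{n,i}$, $\be=d_i\de$ and $e=e_L$. Let $V$ be the lift from Proposition~\ref{PLift}, and let $0\neq v\in eV$.

\subsection{Eigenvalues}
Define $g_k1_{\bi}:=(\psi_k(y_k-y_{k+1})+1)1_{\bi}$ if $i_k=i_{k+1}$, and $g_k1_{\bi}:=\psi_k1_{\bi}$ otherwise. By \cite[\S1.3]{KKK}, the $g_k$ satisfy the braid relations, and
\begin{gather*}
g_k^21_{\bi}=(Q_{i_k,i_{k+1}}(y_k,y_{k+1})+\de_{i_k,i_{k+1}})1_{\bi},\qquad g_wy_k=y_{w(k)}g_w,\\
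g_w\psi_k=\psi_{w(k)}g_w\quad\text{if }w(k+1)=w(k)+1.
\end{gather*}

A {\em letter} is a pair $(j,u)\in I\times F$. Two letters $(j,u)$ and $(j',u')$ are {\em linked} if $j\neq j'$ and $Q_{jj'}(u,u')=0$. Each joint generalized eigenspace of the $1_{\bi}$ and $y_k$ in $V$ is labeled by a sequence of letters. Since the center acts by scalars, all these sequences have the same underlying multiset $\mathcal L$.

\begin{Lemma}\label{LLetters}
The letters of $\mathcal L$ form a connected graph under linking, and $u\neq0$ for all $(j,u)\in\mathcal L$.
\end{Lemma}
\begin{proof}
If two adjacent letters of a sequence are distinct and not linked, then $g_k$ is invertible on the eigenspace and interchanges them. Suppose that $\mathcal L$ is a union of two non-empty disjoint parts with no links between them. Then either part can be moved to the front. So $V$ has two proper prefixes with sum $\be$, which contradicts stability. Finally, $Q_{jj'}(u,0)\neq0$ for $u\neq0$, and some letter has $u\neq0$ by the definition of a lift.
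\end{proof}

Consider the rational function
\begin{equation}\label{EOmega}
\Omega(s):=\frac{\prod_{j\neq j'}Q_{jj'}(us^{b_j},u')}{\prod_{j=j'}(us^{b_j}-u')^2},
\end{equation}
where the products run over ordered pairs $((j,u),(j',u'))\in\mathcal L\times\mathcal L$. By the lemma, $\Omega(0)$ is finite and non-zero.

Let $\tilde V:=R_\be v\subset V[z^{\pm1}]$. This is a graded module with quotient $L$. We have $e\tilde V=\bigoplus_{k\in\Sigma}Fz^kv$ for a submonoid $\Sigma$ of $\Z$. As $\Sigma$ is bounded below, it has no negative elements. Its elements are even, because $1_{\bi}R_\be1_{\bi}$ lives in even degrees. It contains the degree of every homogeneous central element which does not kill $V$, so $\Sigma\neq\{0\}$. Let $2\kappa$ be its least positive element.

\subsection{The Hecke relations}
Recall that $H_n(t)$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to $(T_a-t)(T_a+1)=0$. Put $\ee=e^{\otimes n}$. We write $v_0$ for the image of $v\otimes\dots\otimes v$ in any of the induced modules below.

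\begin{Proposition}\label{PHecke}
There is $t\in F^\times$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For each $n$, the algebra $H_n(t)$ acts on $M_n$ on the right, by maps of degree zero, and this identifies it with the endomorphism algebra of $M_n$. The space $\ee M_n$ is a free $H_n(t)$-module with basis $v_0$. The action of $T_a$ is induced from that of $T_1$ on the factors $a$ and $a+1$.
\item[{\rm(ii)}] $\Omega(s)$ is a constant multiple of $(s^\kappa-t)(s^\kappa-t^{-1})/(s^\kappa-1)^2$.
\item[{\rm(iii)}] If $t\neq1$, then $2\kappa$ divides every element of $\Sigma$.
\end{enumerate}
\end{Proposition}
\begin{proof}
{\em Step 1: intertwiners.} Work over $K=F(z_1,\dots,z_n)$ with the module $\mathcal V:=V_{z_1}\circ\dots\circ V_{z_n}$, which contains $\tilde V^{\circ n}$. By Lemma~\ref{LMackey}, $\Res_{\be,\dots,\be}\mathcal V$ has layers $V_{z_{w(1)}}\boxtimes\dots\boxtimes V_{z_{w(n)}}$ for $w\in\Si_n$. Their central characters are distinct, so the restriction is their direct sum. Accordingly $E:=\ee\mathcal V$ is a direct sum of lines $E_w$. Let $Z_a$ be the operator which acts on $E_w$ as $z_{w(a)}$.

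Let $w_a$ be the permutation which interchanges the $a$th and $(a+1)$st blocks of $\height(\be)$ positions. Let $P_a$ be the product of the $y_k-y_{k'}$ over all pairs of positions $k,k'$ of equal color, with $k$ in the $a$th block and $k'$ in the next. It is central in $R_\be^{\otimes n}$, and it is invertible on $E$ by Lemma~\ref{LLetters}. Put $\varphi_a:=g_{w_a}P_a^{-1}$. By the relations for the $g_k$, the operators $\varphi_a$ preserve $E$, satisfy the braid relations and permute the $Z_b$ in the natural way. Since $(\be,\be)=0$, they also satisfy
$$
\varphi_a^2=\Omega_{a,a+1}:=\pm\Omega(Z_a^2/Z_{a+1}^2),
$$
with a sign independent of $a$.

Let $\si_a:=\ee\psi_{w_a}\ee$. This is an element of $R_{n\be}$ of degree zero. For $n=2$, the vectors $\varphi_1v_0$ and $\si_1v_0$ agree modulo the bottom layer. So $\si_1v_0=\varphi_1v_0+\omega(z_1,z_2)v_0$ for some rational function $\omega$. For general $n$, adjunction makes any vector of $E_w$ the image of $v_0$ under a homomorphism from $V_{z_{w(a)}}\circ V_{z_{w(a+1)}}$, acting in blocks $a$ and $a+1$. Hence
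$$
\si_a=\varphi_a+\omega(Z_a,Z_{a+1})\qquad\text{on }E.
$$

{\em Step 2: the function $\omega$.} Let $n=2$. By Lemma~\ref{LMackey},
\begin{equation}\label{EBasis}
\ee(\tilde V\circ\tilde V)\text{ has $F$-basis }\{z_1^kz_2^{k'}v_0,\ z_1^kz_2^{k'}\si_1v_0\mid k,k'\in\Sigma\}.
\end{equation}
For $k\in\Sigma$, choose $x\in eR_\be e$ of degree $k$ with $xv=z^kv$. Then $x\otimes e$ acts on $E$ as $Z_1^k$, so
$$
(x\otimes e)\si_1v_0=z_2^k\si_1v_0+(z_1^k-z_2^k)\omega v_0.
$$
By (\ref{EBasis}), $(z_1^k-z_2^k)\omega$ is a polynomial of degree $k$ with exponents in $\Sigma$. Taking $k=2\kappa$, we get
$$
\omega=\xi_0+\xi\frac{z_2^{2\kappa}}{z_1^{2\kappa}-z_2^{2\kappa}}\qquad(\xi_0,\xi\in F).
$$
If $\xi\neq0$, it follows that $2\kappa$ divides every $k\in\Sigma$.

{\em Step 3: relations.} Put $X_a=Z_a^{2\kappa}$ and $h_{ab}=\xi X_b/(X_a-X_b)$. The element $U_a:=\si_a-\xi_0\ee$ of $R_{n\be}$ acts on $E$ as $\varphi_a+h_{a,a+1}$. One checks directly that
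\begin{equation}\label{EH}
h_{ab}+h_{ba}=-\xi,\qquad h_{12}h_{23}=h_{13}(h_{12}+h_{23}+\xi).
\end{equation}
The first identity gives $U_1^2+\xi U_1=\Omega_{12}-h_{12}h_{21}$. Apply this to $v_0$ for $n=2$. The result has degree zero in $\tilde V\circ\tilde V$, so by (\ref{EBasis}) the right hand side is a constant $\eta$. Thus
\begin{equation}\label{EUnitary}
U_a^2+\xi U_a=\eta,\qquad\Omega_{12}=\eta-\xi^2\frac{X_1X_2}{(X_1-X_2)^2}.
\end{equation}
In particular, $\eta=\pm\Omega(0)\neq0$. Expanding the products, we find
$$
U_1U_2U_1-U_2U_1U_2=c\,\varphi_1-c'\varphi_2+h_{12}c-h_{23}c',
$$
where $c=h_{13}h_{21}+h_{12}h_{23}-h_{13}h_{23}$ and $c'=h_{13}h_{32}+h_{12}h_{23}-h_{13}h_{12}$. Both vanish by (\ref{EH}). So the $U_a$ satisfy the braid relations on $E$.

Let $\tau,\tau'$ be the roots of $x^2+\xi x-\eta$. Put $t=-\tau/\tau'$ and $T_a=-U_a/\tau'$. The $T_a$ satisfy the relations of $H_n(t)$ on $E$. Also $t+t^{-1}=2+\xi^2/\eta$, so (\ref{EUnitary}) gives (ii). As $t=1$ if and only if $\xi=0$, Step 2 gives (iii).

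{\em Step 4: descent to $M_n$.} The relations hold on $\ee\tilde V^{\circ n}\subset E$, and hence on its quotient $\ee M_n$. The module $\Res_{\be,\dots,\be}M_n$ has $n!$ layers, each equal to $L^{\boxtimes n}$ in degree zero. For $w\in\Si_n$, the vector $T_wv_0$ is a non-zero multiple of the generator of the $w$th layer, modulo lower layers. So the $T_wv_0$ form a basis of $\ee M_n$.

A homogeneous element of $eR_\be e$, placed in any block, acts on $\ee M_n$ as a scalar. In degree zero this is already true on $E$, and in other degrees the action is zero. So every non-zero $u\in\ee M_n$ generates a copy of $L^{\boxtimes n}$ over $R_\be^{\otimes n}$. By adjunction, there is a unique endomorphism of $M_n$ with $v_0\mapsto u$, and all endomorphisms arise in this way. Let $h\in H_n(t)$ act by the endomorphism with $v_0\mapsto hv_0$. This is a right action, and (i) follows.
\end{proof}

Interchanging $\tau$ and $\tau'$ replaces $t$ by $t^{-1}$.

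\subsection{The parameter}

\begin{Proposition}\label{PParameter}
The scalar $t$ is given by {\rm(T1)} and {\rm(T2)}.
\end{Proposition}
\begin{proof}
{\em Type $A_l^{(1)}$.} There is one letter $(j,u_j)$ of each color, and $\kappa=1$ since $y_1+\dots+y_{l+1}$ can be replaced by its non-zero central part of any one color. Let $l=1$. The two letters are linked, say $u_1=\tau u_0$. Then (\ref{EOmega}) is a multiple of $(s-\tau/\tau')(s-\tau'/\tau)/(s-1)^2$.

Let $l\geq2$, and put $\rho_j=\tau_ju_j/u_{j+1}$. Then $\Omega$ is a multiple of $\prod_j(s-\rho_j)(s-\rho_j^{-1})/(s-1)^2$. By Lemma~\ref{LLetters}, at most one $\rho_j$ differs from $1$. As $\prod_j\rho_j=\prod_j\tau_j$, Proposition~\ref{PHecke}(ii) gives (T1) in both cases.

{\em The other types.} Now the Dynkin diagram is a tree, and each $Q_{jj'}$ with $c_{jj'}<0$ is a binomial. Rescaling the variables, we may assume that it is a multiple of $u^{-c_{jj'}}-v^{-c_{j'j}}$. Put $\nu=\max_jb_j\in\{1,2,3,4\}$. In the twisted types $\nu=r$, except that $\nu=4$ for $A_{2l}^{(2)}$. Linked letters have the same value of $u^{\nu/b_j}$. By Lemma~\ref{LLetters}, after twisting $V$ all letters lie in
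$$
\tilde I:=\{(j,u)\mid u^{\nu/b_j}=1\}.
$$
Each non-constant factor in (\ref{EOmega}) is then a binomial in $s$, whose degree divides $\nu$ and whose roots are $\nu$th roots of unity.

If $p$ divides $\nu$, the only such root is $1$. Then $t=1$ by Proposition~\ref{PHecke}(ii), which agrees with (T2). From now on $p$ does not divide $\nu$, so the binomials have simple roots.

Give $\Z\tilde I$ the symmetric form with $\langle a,a\rangle=2$, with $\langle a,b\rangle=-1$ for linked letters, and with $\langle a,b\rangle=0$ otherwise. The $\nu$th roots of unity act on the graph $\tilde I$ by $\zeta(j,u)=(j,\zeta^{b_j}u)$. Let $\tilde\be\in\Z\tilde I$ be the sum of the letters of $\mathcal L$. By (\ref{EOmega}),
\begin{equation}\label{EOrder}
\Omega(s)=\text{const}\cdot\prod_{\zeta^\nu=1}(s-\zeta)^{-\langle\zeta\tilde\be,\tilde\be\rangle}.
\end{equation}

Write $\de=\sum_ja_j\al_j$. The dual labels are $a_j^\vee=ra_jb_j/\nu$, and they are coprime \cite[\S\S6.1--6.4]{Kac}. Put $\tilde\de:=\sum_{(j,u)\in\tilde I}a_j^\vee(j,u)$. A letter of color $j$ is linked to exactly $-c_{j'j}$ letters of color $j'\neq j$. So $\tilde\de$ lies in the radical of the form. The graph $\tilde I$ is connected, since there is only one letter over a long simple root. Hence the form is positive semidefinite, with radical $\Z\tilde\de$ \cite[Chapter 4]{Kac}. The map $\pi:(j,u)\mapsto\al_j$ satisfies
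$$
\pi(\tilde\de)=r\de,\qquad\pi(\tilde\be)=d_i\de.
$$

We claim that if $t\neq1$, then $p$ does not divide $\kappa$. Let $p>0$. As $p$ does not divide $d_i$, some letter has multiplicity prime to $p$ in $\mathcal L$. Let $j$ be its color. Then $\prod_{(j,u)\in\mathcal L}(1-ux)$ is not a $p$th power. So, for some $k$ prime to $p$, the $k$th elementary symmetric polynomial of color $j$ does not kill $V$. Thus $2kb_j\in\Sigma$, and the claim follows from Proposition~\ref{PHecke}(iii).

Now compare the poles at $s=1$ in (\ref{EOrder}) and in Proposition~\ref{PHecke}(ii). We get $\langle\tilde\be,\tilde\be\rangle=0$ if $t=1$, and $\langle\tilde\be,\tilde\be\rangle=2$ if $t\neq1$.

Let $d_i=r$, and suppose that $t\neq1$. Then $\tilde\be-\tilde\de$ has norm $2$, so it is a root of the simply laced affine diagram $\tilde I$. In particular, its coefficients all have the same sign. This contradicts $\pi(\tilde\be-\tilde\de)=0$. So $t=1$.

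Let $d_i<r$. Then $\tilde\be\notin\Z\tilde\de$, so $t\neq1$. Hence $\Omega$ has a zero $\zeta$ with $\zeta^\kappa=t$, and $t^\nu=1$ by (\ref{EOrder}). This proves (T2) when $\nu=r$.

It remains to exclude $t^2=-1$ in type $A_{2l}^{(2)}$. In that case $\zeta$ has order $4$ and is a simple zero, so $\langle\zeta\tilde\be,\tilde\be\rangle=-1$. Orient each edge $a\to b$ of $\tilde I$ away from the letters of the shortest color. The orientation is $\zeta$-invariant, and $\zeta b=\zeta^{-1}b$ for every head $b$. Writing $\tilde\be_a$ for the coefficients of $\tilde\be$, we have modulo $2$
$$
\langle\zeta\tilde\be,\tilde\be\rangle\equiv\sum_{a\to b}(\tilde\be_{\zeta^{-1}a}\tilde\be_b+\tilde\be_a\tilde\be_{\zeta^{-1}b})=\sum_{a\to b}\tilde\be_a(\tilde\be_{\zeta b}+\tilde\be_{\zeta^{-1}b})\equiv0,
$$
a contradiction.
\end{proof}

This proves part (i) of the Main Theorem.

\section{Classification of imaginary modules}\label{SSchur}

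\subsection{Imaginary Schur algebras}
We keep the notation of Section~\ref{SHecke}, and write $H_n=H_n(t)$ and $\ImS_n=\ImS_{n,i}$. For a composition $\mu=(\mu_1,\dots,\mu_h)$ of $n$, let $H_\mu\subset H_n$ be the parabolic subalgebra, and put
\begin{gather*}
x_\mu:=\textstyle\sum_{w\in\Si_\mu}T_w,\qquad\Res_\mu:=\Res_{\mu_1\be,\dots,\mu_h\be},\\
M_\mu:=M_{\mu_1}\boxtimes\dots\boxtimes M_{\mu_h},\qquad\eps_\mu:=\eps_{\mu_1}\otimes\dots\otimes\eps_{\mu_h}.
\end{gather*}

Let $\Lambda(n)$ be the set of compositions of $n$ with $n$ non-negative parts. By definition, $S_t(n,n)=\End_{H_n}(\bigoplus_{\mu\in\Lambda(n)}x_\mu H_n)$. The module $L_t(\la)$ has highest weight $\la$, with multiplicity one. The weight multiplicities of $W_t(\la)$ are the Kostka numbers \cite{DJ}.

Suppose that $\mu'$ arises from $\mu$ by cutting one part in two. Call the inclusion $x_\mu H_n\to x_{\mu'}H_n$ a {\em split}, and the map $x_{\mu'}H_n\to x_\mu H_n$, $x_{\mu'}\mapsto x_\mu$, a {\em merge}. By \cite[Proposition 3.9]{BLM}, $S_t(n,n)$ is generated by the projections to the summands, together with the standard basis elements which move a portion of one part of $\mu$ to an adjacent part. Each of the latter is a split followed by a merge.

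\begin{Lemma}\label{LRes}
The natural map $M_\mu\otimes_{H_\mu}H_n\to\Res_\mu M_n$ is an isomorphism.
\end{Lemma}
\begin{proof}
The two sides have the same dimension, by Lemma~\ref{LMackey}. The source is a direct sum of copies of $M_\mu$, which is coinduced from $L^{\boxtimes n}$. So none of its non-zero submodules is killed by $\ee$. On the $\ee$-parts, the map is the isomorphism $H_\mu\otimes_{H_\mu}H_n\to H_n$ by Proposition~\ref{PHecke}(i). Hence the kernel is zero.
\end{proof}

\begin{Lemma}\label{LSplit}
Let $a+b=n$. Then $\eps_{(a,b)}R_{n\be}\eps_n$ and $\eps_nR_{n\be}\eps_{(a,b)}$ do not kill $M_n$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{LMultiplicative}, $\dim\eps_nM_n=1$. The module $M_n$ is both induced and coinduced from $L^{\boxtimes n}$. So $\Res_{(a,b)}$ kills none of its non-zero submodules or quotients.

Let $N=R_{n\be}\eps_nM_n$, and let $A\boxtimes A'$ be an irreducible quotient of $\Res_{(a,b)}N$. The modules $A,A'$ are imaginary, and there is a non-zero map $N\to A'\circ A$. As $N$ is generated by $\eps_nN$, we get $f_i(A')f_i(A)=f_i(A'\circ A)\neq0$. Hence $\eps_{(a,b)}N\neq0$, which is the first claim.

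Let $N'$ be the quotient of $M_n$ by the largest submodule killed by $\eps_n$. No non-zero submodule of $N'$ is killed by $\eps_n$. Let $A\boxtimes A'$ be an irreducible submodule of $\Res_{(a,b)}N'$. There is a non-zero map $A\circ A'\to N'$, so $f_i(A)f_i(A')\neq0$. Hence $\eps_{(a,b)}N'\neq0$. This space generates a submodule not killed by $\eps_n$, which is the second claim.
\end{proof}

\begin{Proposition}\label{PSchur}
We have $\bigoplus_{\mu,\mu'\in\Lambda(n)}\eps_\mu\ImS_n\eps_{\mu'}\cong S_t(n,n)$. Each space $\eps_\mu M_n$ lies in a single degree.
\end{Proposition}
\begin{proof}
The line $\eps_nM_n$ affords a character $\chi_n$ of $H_n$. By the braid relations, $\chi_n$ takes the same value on all $T_a$. By Lemma~\ref{LRes}, $\eps_\mu M_n$ is induced from the character $\chi_{\mu_1}\otimes\dots\otimes\chi_{\mu_h}$ of $H_\mu$. In particular, it lies in one degree. Lemma~\ref{LSplit} gives a non-zero $H_n$-map $\eps_{(2,n-2)}M_n\to\eps_nM_n$, whence $\chi_n(T_1)=\chi_2(T_1)$. Interchanging $\tau$ and $\tau'$ if necessary, we may assume that $\chi_2(T_1)=t$. Then $\eps_\mu M_n\cong x_\mu H_n$ for all $\mu$.

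Since $\ImS_n$ acts faithfully on $M_n$ and commutes with $H_n$, the left hand side embeds into $S_t(n,n)$. The spaces of $H_n$-maps between $x_{(n)}H_n$ and $x_{(a,b)}H_n$ are one-dimensional, in both directions. So, by Lemma~\ref{LSplit}, this split and this merge are given by elements of $R_{n\be}$. For a general $\mu$, place such an element in the block which is being cut. By Lemma~\ref{LRes}, it acts as a non-zero multiple of the corresponding split or merge. So the image of the embedding contains the generators of $S_t(n,n)$.
\end{proof}

Consequently, for each $\la\vdash n$ there is a unique composition factor $L_i(\la)$ of $M_{n,i}$ with $\bigoplus_{\mu\in\Lambda(n)}\eps_\mu L_i(\la)\cong L_t(\la)$. Any other composition factor is killed by all $\eps_\mu$. The module $L_i(\la)$ occurs in $M_{n,i}$ with one shift only, since $\eps_\la M_{n,i}$ lies in one degree. This shift is zero, since $M_{n,i}$ is self-dual.

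\subsection{Reduction to one color}
Let $\un=(n_1,\dots,n_l)$. A tuple $\umu=(\mu^{(i)})_{i\in I'}$ with $\mu^{(i)}\in\Lambda(n_i)$ is said to be of {\em type} $\un$. Put $\eps_\umu:=\eps_{\mu^{(1)},1}\otimes\dots\otimes\eps_{\mu^{(l)},l}$ and $\Res_\un:=\Res_{n_1d_1\de,\dots,n_ld_l\de}$.

\begin{Lemma}\label{LMixed}
Let $A_i$ be a subquotient of $M_{n_i,i}$ for each $i\in I'$, and let $A=A_1\circ\dots\circ A_l$. If $\umu$ is not of type $\un$, then $\eps_\umu A=0$. If $\umu$ is of type $\un$, then $\eps_\umu A=\eps_\umu(A_1\boxtimes\dots\boxtimes A_l)$.
\end{Lemma}
\begin{proof}
By exactness, we may assume that $A_i=M_{n_i,i}$ for all $i$. Restrict $A$ to the blocks of weights $\mu^{(i)}_bd_i\de$. By Lemma~\ref{LMackey}, the layers correspond to distributions of the minuscule factors among the blocks. By Lemmas~\ref{LMultiplicative}(ii) and \ref{LColors}, $\eps_\umu$ kills a layer unless every block of color $i$ receives only factors $L_{\de,i}$. This forces $\umu$ to be of type $\un$, and the layer to belong to $A_1\boxtimes\dots\boxtimes A_l$.
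\end{proof}

\begin{proof}[Proof of parts {\rm(ii)} and {\rm(iii)} of the Main Theorem]
For a multipartition $\ula$ of type $\un$, put $L^\boxtimes(\ula):=L_1(\la^{(1)})\boxtimes\dots\boxtimes L_l(\la^{(l)})$. Its induced module is $L(\ula)$, and $\eps_\ula L^\boxtimes(\ula)\neq0$. Let $\umu$ be a multipartition of type $\un'$. By Lemma~\ref{LMixed},
\begin{equation}\label{EOrth}
[\Res_{\un'}L(\ula):L^\boxtimes(\umu)]_q=\de_{\ula,\umu}.
\end{equation}
So $L(\ula)$ has a unique composition factor $D(\ula)$ whose restriction contains $L^\boxtimes(\ula)$. Moreover, $[L(\ula):D(\umu)]_q=\de_{\ula,\umu}$. In particular, the $D(\ula)$ are pairwise non-isomorphic imaginary modules.

By Theorem~\ref{TTW}(ii) and (\ref{EMult}), the number of irreducible imaginary $R_{n\de}$-modules is the coefficient of $x^n$ in $\prod_{i\in I'}\prod_{k\geq1}(1-x^{kd_i})^{-1}$. This is the number of $\ula$ with $\sum_id_i|\la^{(i)}|=n$. So the $D(\ula)$ exhaust the irreducible imaginary modules. It follows that $L(\ula)=D(\ula)$, which proves (iii).

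Let $L(\ula)$ be a composition factor of $M_{n,i}$. Then $\eps_\ula M_{n,i}\neq0$, so $\ula$ is concentrated in color $i$ by Lemma~\ref{LMixed}. Hence the $L_i(\la)$ are all the irreducible $\ImS_{n,i}$-modules, and $\bigoplus_{\mu\in\Lambda(n)}\ImS_{n,i}\eps_\mu$ is a projective generator. Shift each summand so that its homomorphisms to $M_{n,i}$ have degree zero. Then (ii) follows from Proposition~\ref{PSchur}.
\end{proof}

\subsection{Characters}

\begin{proof}[Proof of part {\rm(iv)} of the Main Theorem]
The formula for $[W(\ula):L(\umu)]_q$ follows from (ii), (iii) and the exactness of induction.

Let $\theta$ be regular. Let $\mathcal K\subset\mathbf f^*_{n\de}$ be the $\Q(q)$-subspace of the elements supported on words all of whose initial segments have $\theta\leq0$. It does not depend on $F$ or $(Q_{ij})$. It is the annihilator of the monomials corresponding to the other words. At $q=1$, the span of those monomials contains the component of weight $n\de$ of $\n_>U(\n_+)+U(\n_+)\n_<$. Hence $\dim\mathcal K\leq\dim U(\n_0)_{n\de}$, and so the $\CH L(\ula)$ form a basis of $\mathcal K$.

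For a multipartition $\umu$, let $B_\umu$ be the outer tensor product of the self-dual shifts of the modules $B_{\mu^{(i)}_b,i}$. By Lemma~\ref{LMultiplicative}(i), the restriction of $x\in\mathcal K$ to the corresponding parabolic subalgebra has the form $f_\umu(x)\CH B_\umu$ with $f_\umu(x)\in\Q(q)$. By Lemma~\ref{LRealLift}, $\CH B_\umu$ does not depend on $F$ or $(Q_{ij})$. So neither does the functional $f_\umu$.

The value $f_\umu(\CH L(\ula))$ is bar-invariant, and it lies in one degree by Proposition~\ref{PSchur} and Lemma~\ref{LMixed}. So it is the integer $\dim\eps_\umu L(\ula)$. These integers are products of weight multiplicities of the $L_{t_i}(\la^{(i)})$, and they form a unitriangular matrix. Thus the $f_\umu$ separate the points of $\mathcal K$. Finally, $f_\umu(\CH W(\ula))$ is a product of Kostka numbers if $\umu$ and $\ula$ have the same type, and is zero otherwise. This determines $\CH W(\ula)$ independently of $F$ and $(Q_{ij})$.
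\end{proof}

\section{Beyond affine type}\label{SBeyond}

In this section $\Car$ is again an arbitrary symmetrizable Cartan matrix, and we prove the Theorem on Imaginary Rays.

\subsection{Isotropic rays}
Let $(\al,\al)=0$. By \cite[Proposition 5.7]{Kac}, we have $\al=w\de_J$ for some $w=s_{j_1}\cdots s_{j_k}$, where $\de_J$ is the null-root of a connected affine subdiagram $J$. Let $\theta$ be adapted to $\al$ up to height $N$. For large $N$, the form $\theta$ is non-zero on the real roots $s_{j_1}\cdots s_{j_{b-1}}\al_{j_b}$, and $\theta w$ is non-zero on the real roots of $J$. The signs of all these values depend only on the preorder.

By Lemma~\ref{LRefl} and (\ref{ESemi}), one and the same composite of reflection functors therefore works for all $n$. It identifies the semicuspidal $R_{n\al}$-modules with the $\theta w$-semistable $R_{n\de_J}$-modules, and it is monoidal. The algebras $R_{n\de_J}$ are KLR algebras of type $J$, up to a rescaling of the grading. The form $\theta w$ is regular for a suitable convex preorder of type $J$: order the roots by $\theta'/\height$, for a generic $\theta'$ in the same chamber as $\theta w$. This proves part (i).

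\subsection{Rays of negative norm}
Let $(\al,\al)<0$. For a sequence $\mathbf s=(L_1,\dots,L_k)$ of irreducible cuspidal modules on $\ray$, put $\Pi(\mathbf s):=L_1\circ\dots\circ L_k$. For a module $A$, let $[A:\mathbf s]_q$ be the graded multiplicity of $L_1\boxtimes\dots\boxtimes L_k$ in the corresponding restriction of $A$.

By (\ref{ESemi}) and Lemma~\ref{LMackey}, $\Pi(\mathbf s)$ is semicuspidal, and $[\Pi(\mathbf s):\mathbf s']_q=0$ if $\mathbf s'$ is longer than $\mathbf s$. Reversing the order of two factors raises the degree, because $(\al,\al)<0$. So for sequences of equal length we have
\begin{equation}\label{EPositive}
[\Pi(\mathbf s):\mathbf s']_q\in\de_{\mathbf s,\mathbf s'}+q\Z_{\geq0}[q].
\end{equation}

By adjunction, the restriction of each irreducible quotient of $\Pi(\mathbf s)$ contains $L_1\boxtimes\dots\boxtimes L_k$ in degree zero. By (\ref{EPositive}), the head of $\Pi(\mathbf s)$ is irreducible. Write it as $D\langle m\rangle$ with $D$ self-dual. Then the lowest degree in $[D:\mathbf s]_q$ is $-m$.

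Suppose that a sequence $\mathbf s'\neq\mathbf s$ has head $D\langle m'\rangle$. Then $[\Pi(\mathbf s):\mathbf s']_q$ and $[\Pi(\mathbf s'):\mathbf s]_q$ are both non-zero, so the two sequences have the same length. The lowest degree in $[D\langle m\rangle:\mathbf s']_q$ is $m-m'$, and it is positive by (\ref{EPositive}). By symmetry $m'-m$ is positive as well, a contradiction. So different sequences have different heads.

Conversely, let $D$ be an irreducible semicuspidal module on $\ray$. Choose non-zero $\be_1,\dots,\be_k\in\ray$ with $\Res_{\be_1,\dots,\be_k}D\neq0$ and with $k$ maximal. Let $L_1\boxtimes\dots\boxtimes L_k$ be an irreducible submodule of this restriction. Each $L_a$ is semicuspidal by (\ref{ESemi}), and it is cuspidal by the maximality of $k$. By adjunction, $D$ is the head of $L_1\circ\dots\circ L_k$.

We have established the bijection. Together with Theorem~\ref{TTW}(ii), it gives
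$$
\Big(1-\sum_{n\geq1}c_nx^n\Big)^{-1}=\prod_{n\geq1}(1-x^n)^{-\dim\g_{n\al}},
$$
which completes the proof of part (ii).

\end{document}
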